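\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\dual}{\mathcal{D}}
\newcommand{\suc}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ann}[2]{\overset{\text{(#1)}}{#2}}
\newcommand{\arikan}{Ar\i kan}
\newcommand{\sasoglu}{\c{S}a\c{s}o\u{g}lu}

\begin{document}
\title{The Price of Universal Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
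\maketitle

\begin{abstract}
A converse for universal polar codes is established.
For a known channel, polar codes with large kernels operate within $\eps$ of capacity at block length $\eps^{-2-\alpha}$, for any $\alpha>0$.
We show that universal codes cannot do this.
Let $W$ be any binary memoryless symmetric channel other than a binary symmetric channel (BSC).
If a linear code is decoded successively on $W$ within $\eps$ of capacity, and is decodable by any method on the BSC of the same capacity, then its length is $\Omega(\eps^{-3}/w)$.
Here $w$ is the logarithm of the number of states needed for message passing, which is at most the kernel size for a polar code.
The bound holds for all kernels, decoding orders and frozen constraints, and for lists of size up to $2^{c/\eps}$.
Its exponent is tight: for such a pair of channels and $w=O(\eps^{-\tau})$, $0\le\tau<1$, the optimal scaling exponent is $3-\tau$.
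The main tool is an inverse theorem for Mrs.\ Gerber's lemma, valid for all linear codes.
\end{abstract}

\begin{IEEEkeywords}
Polar codes, universal polarization, scaling exponent, converse, list decoding, Mrs.\ Gerber's lemma
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{A}{code} is seldom used on exactly the channel for which it was designed.
Universal polar codes address this problem.
A single code approaches the lowest information rate in a family of channels, which may be memoryless~\cite{HU,SW} or have memory~\cite{ST}, and only the decoder needs to know the actual channel.
These codes retain the complexity and the error decay of \arikan's codes~\cite{Arikan}.
They pay for universality in block length.
We ask whether this payment can be avoided.

Let $\eps$ be the gap between capacity and rate.
A family of codes whose length grows as $\eps^{-\mu}$ has \emph{scaling exponent} $\mu$, and the best exponent for a binary symmetric channel (BSC) is $2$~\cite{Strassen}.
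Universality alone does not change it, since a random linear code attains exponent $2$ on several symmetric channels at once.
Low complexity alone does not change it either, since polar codes with large kernels approach exponent $2$ on any one known channel~\cite{FHMV,GRY,WD}.
We show that the two requirements together raise the exponent to $3$, already for a family of two memoryless channels.

Our main theorem concerns \emph{successive decoders}, which are defined in Section~\ref{sec_decoders}.
They include the successive-cancellation (SC), SC list and stack decoders of any linear transform.
The \emph{width} of such a decoder measures the cost of its likelihood computations.
A transform assembled recursively from kernels of size at most $\ell$ has width at most $\ell$, and the universal transform of Shuval and Tal~\cite{ST} has width at most $2$.

\begin{theorem}\label{thm_main}
Let $W$ be a binary memoryless symmetric (BMS) channel that is not a BSC, and let $0<\delta<1$.
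There exists $c=c(W,\delta)>0$ with the following property.
Consider a binary linear code of length $N$ and rate $R$, and let $N^{-1/2}\le\eps\le\eps'$ and $w\ge1$.
Suppose that:
\begin{enumerate}
\item The capacity of $W$ is at most $R+\eps$. On $W$, a successive decoder of width at most $w$ and list size at most $2^{c/\eps}$ succeeds with probability at least $\delta$.
\item On some BSC of capacity at most $R+\eps'$, maximum-likelihood (ML) decoding succeeds with probability at least $\delta$.
\end{enumerate}
Then
\begin{equation}\label{eq_main}
N\ \ge\ \frac{c}{w\,\eps^{2}\,\eps'}.
\end{equation}
\end{theorem}

The proof is completed in Section~\ref{sec_proof}.
With $\eps'=\eps$, the theorem says that universal polar codes have scaling exponent at least $3$.
It applies to every family, with or without memory, in which both a BSC and another BMS channel attain the lowest information rate.
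With $\eps'>\eps$, it says that short polar codes are fragile.
For example, a code of length $N=\eps^{-2-\alpha}$ and bounded width, designed for the binary-input Gaussian channel, needs a gap $\Omega(\eps^{\alpha})$ on the BSC, even under ML decoding.

The exponents of $\eps$ and $w$ in the bound $N\ge c\,\eps^{-3}/w$ are both sharp.

\begin{theorem}\label{thm_tight}
Let $W$ and $W'$ be BMS channels with finite output alphabets and common capacity $I\in(0,1)$.
Fix $0\le\tau<1$ and $\alpha>0$.
For every small enough $\eps$ there is a linear code of rate at least $I-\eps$ and length at most $\eps^{-(3-\tau)-\alpha}$ that has, on each of the two channels, an SC decoder of width $O(\eps^{-\tau})$ and error probability at most $\eps$.
\end{theorem}

Vanishing error probability on a BSC forces $N\eps^2\to\infty$~\cite{Strassen}, so the condition $\eps\ge N^{-1/2}$ then holds automatically.
The two theorems therefore give the following.

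\begin{corollary}\label{cor_exponent}
Let $W$ be a BMS channel with a finite output alphabet that is not a BSC, and let $0\le\tau<1$.
Consider linear codes that have vanishing error probability, under SC decoding of width $O(\eps^{-\tau})$, both on $W$ and on the BSC of the same capacity.
The infimum of their scaling exponents is $3-\tau$.
\end{corollary}

\subsection{Prior work on universality and scaling}
Hassani, Korada and Urbanke~\cite{HKU} showed that \arikan's codes are not universal under SC decoding.
\sasoglu~\cite[Ch.~7]{Sasoglu} showed that a polar code for the BSC is universal under ML decoding.
His argument rests on the fact that the BSC is the least capable BMS channel of its capacity.
This follows from Mrs.\ Gerber's lemma~\cite{WZ} and is one of the extremes of information combining~\cite{SSZ}.
Our starting point is the same inequality, and we study when it is nearly an equality.

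Hassani and Urbanke~\cite{HU} and \sasoglu{} and Wang~\cite{SW} obtained universality with low complexity by combining polar blocks that are shifted relative to one another.
Shuval and Tal~\cite{ST} simplified the transform of~\cite{SW} and proved its universality for forgetful hidden Markov processes.
Spatially coupled codes~\cite{KRU} are universal as well and have a similar staggered form.
A heuristic argument suggests that their scaling exponent is about $3$~\cite{MHUasym}.

For a known channel, a finite scaling exponent was established in~\cite{GX,HAU}.
Exponents approaching $2$ were obtained by Fazeli et al.~\cite{FHMV} for the erasure channel, by Guruswami, Riazanov and Ye~\cite{GRY} for BMS channels, and by Wang and Duursma~\cite{WD} for discrete memoryless channels.
The known lower bounds above $2$ concern particular transforms.
Thus, \cite{HAU} treats \arikan's transform, and \cite{MHUlist} shows that bounded lists do not improve its exponent.
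We are not aware of an earlier bound that separates universal from non-universal polar coding over all transforms.

\subsection{Overview of this paper}
At any time, a successive decoder has recovered some linear functions of the codeword.
We call a coordinate \emph{open} if these functions, together with the other channel outputs, say something about it but do not determine it.
The proof bounds the number of open coordinates from both sides.

To work at gap $\eps$, the decoder must at some time have $\Omega(\eps^{-2})$ open coordinates.
Otherwise it disposes of the coordinates in small batches, and pays for the fluctuation of the noise in each batch separately.
This is a dispersion argument, in the spirit of the lower bound of Jacobs and Berlekamp for sequential decoding~\cite{JB}.

On the other hand, the recovered functions have lower conditional entropy on the BSC than on $W$.
We call the difference the \emph{mismatch}.
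The code must contain enough parity checks to recover these functions on $W$.
On the BSC, the excess checks are redundant.
Hence the mismatch of a universal code is $O(\eps N)$.

The main work is to show that open coordinates create mismatch.
We prove that, in any linear code, $k$ open coordinates force a mismatch $\Omega(\sqrt k)$.
If the width is $w$, the code can be cut into pieces with about $w^2$ open coordinates each, and the bound improves to $\Omega(k/w)$ for large $k$.
Altogether $\eps^{-2}/w=O(\eps N)$, as claimed.

\subsection{Paper roadmap}
Sections~\ref{sec_notation} and~\ref{sec_decoders} contain the definitions and are needed throughout.
The upper and lower bounds on the number of open coordinates are in Sections~\ref{sec_mismatch} and~\ref{sec_dispersion}, which may be read in either order.
They are combined in Section~\ref{sec_proof}.
A reader interested only in Theorem~\ref{thm_tight} may go from Section~\ref{sec_decoders} to Section~\ref{sec_tight}.

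\section{Notation and Basic Definitions}\label{sec_notation}
Logarithms are to base $2$, and $[N]=\{1,\ldots,N\}$.
We write $h$ for the binary entropy function, $h^{-1}$ for its inverse on $[0,1/2]$, and $p*q=p(1-q)+q(1-p)$.
The subscript $\sim j$ means that coordinate $j$ is omitted.
In the proof of Theorem~\ref{thm_main}, $c$ and $C$ are positive constants that may change from line to line.
They depend only on $W$, on $\delta$, and on the threshold $a$ of Definition~\ref{def_open}, which is itself chosen as a function of $W$ and $\delta$.

A BMS channel is equivalent to a distribution of a crossover probability $P\in[0,1/2]$.
On input $X$, its output is $Y=(P,X+Z)$, where $Z$ is Bernoulli$(P)$ given $P$.
Its \emph{entropy} is $\E h(P)$, which is one minus its capacity.
It is a BSC if and only if $P$ is constant.
We denote the entropy of $W$ by $H$, and the BSC of entropy $H$ by $B$.

Throughout, $X$ is uniform on $\F^N$, and its coordinates are sent over independent BMS channels.
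The \emph{noise} at coordinate $j$ is $\omega_j=(P_j,Z_j)$.
Let $\pi_j$ be the probability of the realized value of $Z_j$ given $P_j$, and put
\[
r_j=(1-\pi_j)/\pi_j,\qquad \lambda_j=-\log\pi_j .
\]
Then $\E[\lambda_j|P_j]=h(P_j)$.
Whenever $\pi$ is the posterior probability of the true value of a bit, we have
\begin{equation}\label{eq_tail}
\Prb(\pi\le x)\le 2x .
\end{equation}

For a subspace $V\subseteq\F^N$, let $VX$ be the collection of inner products $v\cdot X$, $v\in V$.
Define
\[
\imath_V=-\log P_{VX|Y}(VX|Y),\qquad \ent_V=\E\,\imath_V=H(VX|Y).
\]
We write $\ent_V(A)$ when the channel $A$ is used on all coordinates.
Given $Y$, the posterior probability of $X+x$ is $\prod_j\pi_jr_j^{x_j}$.
Therefore $\imath_V$ is a function of the noise:
\begin{equation}\label{eq_partition}
\imath_V=\sum_j\lambda_j-\log\mathcal Z_V,\qquad
\mathcal Z_V=\sum_{x\in V^\perp}\prod_j r_j^{x_j}.
\end{equation}

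\begin{definition}[Extrinsic error]
The \emph{extrinsic error} $Q_j$ of coordinate $j$ with respect to $V$ is the posterior probability of the wrong value of $X_j$, given $VX$ and $Y_{\sim j}$.
That is,
\begin{equation}\label{eq_Q}
Q_j=\frac{\sum_{x\in V^\perp,\,x_j=1}\prod_{k\ne j}r_k^{x_k}}{\sum_{x\in V^\perp}\prod_{k\ne j}r_k^{x_k}} .
\end{equation}
\end{definition}

The variable $Q_j$ is a function of $\omega_{\sim j}$.
It governs the dependence of $\ent_V$ and $\imath_V$ on coordinate $j$:
\begin{align}
\ent_V&=\E\,h(P_j*Q_j)+H(VX|Y_{\sim j})-1,\label{eq_oneH}\\
\imath_V&=-\log\bigl((1-Q_j)\pi_j+Q_j(1-\pi_j)\bigr)+\zeta_j,\label{eq_onei}
\end{align}
where $\zeta_j$ is a function of $\omega_{\sim j}$.
The first identity holds because $I(VX;Y_j|Y_{\sim j})=1-\E\,h(P_j*Q_j)$.
The second follows from~\eqref{eq_partition} and~\eqref{eq_Q}.

\begin{definition}[Fresh, open and finished coordinates]\label{def_open}
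Let $\rho(q)=(1-2q)^2$ and fix $0<a<1/2$.
Let $\rho_j(V)=\E\,\rho(Q_j)$, computed on the channel $W$.
Coordinate $j$ is \emph{fresh} for $V$ if $\rho_j(V)\le a$, \emph{finished} if $\rho_j(V)\ge1-a$, and \emph{open} otherwise.
\end{definition}

The number $\rho_j(V)$ is the second moment of $\E[(-1)^{X_j}|VX,Y_{\sim j}]$, so it does not decrease when $V$ is enlarged.
All coordinates are fresh for $\{0\}$ and finished for $\F^N$.

\section{Successive Decoders and Their Width}\label{sec_decoders}
\subsection{Successive Decoders}
We describe a linear code by its space of parity checks $\dual$, so $\dim\dual=N(1-R)$.
As in~\cite{Arikan}, the frozen values are chosen at random.
In other words, $X$ is uniform on $\F^N$ and the receiver is given $\dual X$.

\begin{definition}[Successive decoder]\label{def_decoder}
A \emph{schedule} is a chain of subspaces $V_0\subset V_1\subset\cdots\subset V_N=\F^N$ with $\dim V_i=i$.
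A \emph{successive decoder} with this schedule and list size $L$ forms, for each $i$, a list of at most $L$ candidates for $V_iX$.
This list may be any function of $Y$, of $(\dual\cap V_i)X$, and of private randomness.
The decoder \emph{succeeds} if $V_iX$ is on the $i$th list for every $i$.
\end{definition}

An invertible linear transform defines a schedule, in which $V_i$ is spanned by the linear forms that give its first $i$ outputs.
The only restriction in Definition~\ref{def_decoder} is that a parity check is not used before the decoder has reached all the outputs it involves.
The schedule may depend on the channel.

\begin{example}
SC decoding and SC list decoding~\cite{TV} are successive.
The checks are arbitrary, so dynamic frozen symbols, outer CRC codes and convolutional precoding are included.
A stack decoder that generates at most $L$ nodes is also successive.
Indeed, the order in which it generates the nodes at depth $i$ is the same as in the tree truncated at depth $i$, and we may take the first $L$ of them as the $i$th list.
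With the usual likelihood-based metrics and random tie-breaking, these decoders perform equally for all frozen values, by the symmetry of the channel.
\end{example}

\subsection{Width}
For $S\subseteq[N]$, let $V_S$ be the set of vectors of $V$ supported on $S$, and let $V|_S$ be the projection of $V$ onto $S$.
Put
\begin{align*}
\kappa_V(S)&=\dim V-\dim V_S-\dim V_{S^c}\\
&=\dim V|_S-\dim V_S .
\end{align*}

\begin{definition}[Width]
A subspace $V$ has \emph{width} at most $w$ if there is a rooted binary tree with leaf set $[N]$ such that $\kappa_V(S)\le w$ whenever $S$ is the set of leaves below a node.
A schedule, transform or decoder has width at most $w$ if each $V_i$ does.
The tree may depend on $i$.
\end{definition}

This is the branchwidth of $V$.
The number $\kappa_V(S)=\kappa_{V^\perp}(S)$ is the dimension of the state space on the corresponding edge in a minimal realization of $V^\perp$ on the tree~\cite{Forney,Kashyap}.
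Thus $V$ has width at most $w$ precisely when the likelihoods $P_{VX|Y}$ can be evaluated by the sum-product algorithm on such a realization with at most $2^w$ states per edge.

\begin{definition}[$\ell$-combination]
Take several transforms that act on disjoint sets of coordinates, and repeat the following step until all their outputs are used.
Choose at most $\ell$ of the transforms, take the next unused output of each, multiply these symbols by an invertible matrix, and append the results to a new output sequence.
The transform so obtained is an \emph{$\ell$-combination} of the given ones.
\end{definition}

\begin{lemma}\label{lem_width}
A transform obtained by repeated $\ell$-combination from base transforms of width at most $w_0$ has width at most $\max\{\ell,w_0+1\}$.
If the base transforms are single coordinates, its width is at most $\ell$.
\end{lemma}

\begin{IEEEproof}
Let $V$ be a member of the final schedule.
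Consider a transform that occurs in the construction, with coordinate set $S$ and schedule $(V'_i)$.
Call it \emph{aligned} if $V'_i\subseteq V$ and $V|_S\subseteq V'_{i+1}$ for some $i$.
The final transform is aligned.

Suppose that an aligned transform is a combination of transforms with schedules $(V^{t}_i)$, $t=1,2,\ldots$
Look at the step that produces its output $i+1$.
Let $i_t$ outputs of transform $t$ be used before this step, and let $e_t\in\{0,1\}$ be used in it.
Then
\[
\bigoplus_tV^t_{i_t}\subseteq V,\qquad V|_S\subseteq\bigoplus_tV^t_{i_t+e_t},\qquad\sum_te_t\le\ell .
\]
Hence each constituent is aligned, and $\kappa_V\le\ell$ on every union of their coordinate sets.
This covers all nodes of any binary refinement of the construction tree.
Inside an aligned base transform, every $S'\subseteq S$ satisfies
$\kappa_V(S')\le\dim V'_{i+1}|_{S'}-\dim(V'_i)_{S'}\le\kappa_{V'_i}(S')+1$.
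\end{IEEEproof}

\begin{example}\label{ex_transforms}
Each level of a polar transform with $\ell\times\ell$ kernels is an $\ell$-combination, even if the kernel varies with the index as in~\cite{GRY,WD}.
The chaining steps of the rate-$1/2$ construction in~\cite{SW} and the levels of the basic slow transform in~\cite{ST} are $2$-combinations.
The cascade and the fast stage of~\cite{ST} apply, for each $j$ in turn, a recursive transform or the identity to the $j$th outputs of several blocks.
The recursion tree is the same for all $j$.
Following this tree, and running through all $j$ at each node, again gives repeated $2$-combination.
So the entire transform of~\cite{ST} has width at most $2$, whatever its parameters.
\end{example}

\section{Open Coordinates Create Mismatch}\label{sec_mismatch}
The \emph{mismatch} of a subspace $V$ is
\[
\Delta(V)=\ent_V(W)-\ent_V(B).
\]
We will see shortly that it is nonnegative.
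The goal of this section is the following proposition.

\begin{proposition}\label{prop_upper}
A subspace $V$ of width at most $w$, where $w\ge1$, has at most $Cw(\Delta(V)+w)$ open coordinates.
\end{proposition}

\begin{example}
Halfway through \arikan's schedule, $V$ is spanned by the sums of $N/2$ disjoint pairs of coordinates.
For small $a$ all coordinates are open, so $\Delta(V)$ is linear in $N$.
In contrast, a subspace spanned by unit vectors has no open coordinates and no mismatch.
\end{example}

\subsection{Comparing and Tilting Channels}
Let $f_q(u)=h(h^{-1}(u)*q)$.
Mrs.\ Gerber's lemma~\cite{WZ} states that $f_q$ is convex.
We need the following refinement, which is proved in Appendix~\ref{ap_mgl}.

\begin{lemma}\label{lem_mgl}
Write $\rho=\rho(q)$.
The function $f_q$ is convex on $[0,1]$.
There is a positive continuous function $\varphi$ on $(0,1)$, independent of $q$, such that $\rho\varphi\le f_q'\le\rho$.
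On each compact subinterval of $(0,1)$,
\[
f_q'\ge1-C(1-\rho),\qquad f_q''\ge c\,\rho(1-\rho),
\]
with constants that depend only on the subinterval.
\end{lemma}

Write $A\succeq A'$ if $\E\phi(h(P))$ is at least as large under $A$ as under $A'$ for every continuous convex $\phi$.
By~\eqref{eq_oneH} and Lemma~\ref{lem_mgl}, replacing $A$ by $A'$ on any one coordinate cannot increase $\ent_V$.
By Jensen's inequality, every channel $A$ of entropy $H$ satisfies $A\succeq B$.
In particular $\Delta(V)\ge0$.

We will compare $W$ with an auxiliary channel whose likelihood ratios are bounded.
Let $U=h(P)$, and set $\theta=\frac15\E_W(U-H)_+$.
Since $W$ is not a BSC, $0<\theta\le\frac15\min\{H,1-H\}$.
For $s\in[1/4,3/4]$, let $A_s$ be the channel for which $U=H$ with probability $1-s$, and $U=H\pm\theta$ with probability $s/2$ each.

Let $A$ be $W$ or one of the $A_s$, and let $\sigma^2=\Var_A U$.
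The \emph{tilted channel} $A^t$ has density $1+t(U-H)/\sigma^2$ with respect to $A$.
Its entropy is $H+t$.
Fix $t_0>0$ so small that all these densities are at least $1/2$ for $|t|\le t_0$.

\begin{lemma}\label{lem_order}
If $|t|\le t_0$, then $W^t\succeq A_s^t$.
\end{lemma}

\begin{IEEEproof}
The means of $U$ agree, so it suffices to compare $\E(U-x)_+$ for all $x$.
If $|x-H|\ge\theta$, this equals $(H+t-x)_+$ under $A_s^t$, and Jensen's inequality applies.
Otherwise it is at most $2\theta$ under $A_s^t$, and at least $\frac12\E_W(U-H-\theta)_+\ge2\theta$ under $W^t$.
\end{IEEEproof}

With $U'$ an independent copy of $U$ under $A$, define
\[
\beta_A(q)=\frac{\Cov(U,f_q(U))}{\sigma^2}
=\frac{\E[(U-U')(f_q(U)-f_q(U'))]}{\E[(U-U')^2]} .
\]
This is an average of difference quotients of $f_q$.
Lemma~\ref{lem_mgl} gives
\begin{align}
c\rho(q)&\le\beta_W(q)\le\rho(q),\label{eq_betaW}\\
1-C(1-\rho(q))&\le\beta_{A_s}(q)\le\rho(q).\label{eq_betaA}
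\end{align}
The \emph{slope} of coordinate $j$ is $b_j(V,A)=\E\beta_A(Q_j)$, computed on the channel $A$.

\begin{lemma}\label{lem_taylor}
Let $\mathbf t$ be a vector with at most $k$ nonzero entries, each of absolute value at most $t\le t_0$.
Let $A^{\mathbf t}$ denote the use of $A^{t_j}$ on coordinate $j$.
Then
\[
\Bigl|\ent_V(A^{\mathbf t})-\ent_V(A)-\sum_jt_jb_j(V,A)\Bigr|\le Ct^2k^{3/2}.
\]
\end{lemma}

\begin{IEEEproof}
By~\eqref{eq_oneH}, the derivative of $\ent_V(A^{\mathbf t})$ with respect to $t_j$ is $\E\beta_A(Q_j)$, computed under $A^{\mathbf t}$.
Tilting changes the law of the noise, but not the function~\eqref{eq_Q}.
The relative entropy between the tilted and the original law of the noise is at most $kt^2/\sigma^2$ nats.
By Pinsker's inequality, their total variation distance is at most $t\sqrt k/\sigma$.
Since $0\le\beta_A\le1$, the derivative is within $t\sqrt k/\sigma$ of $b_j(V,A)$.
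Now integrate along the segment from $\mathbf 0$ to $\mathbf t$.
\end{IEEEproof}

\subsection{An Isoperimetric Inequality}
Throughout this subsection the channel is $A_s$.
Define the \emph{softness} of coordinate $j$ and the total softness by
\[
\psi_j=\sqrt{\rho(Q_j)\bigl(1-\rho(Q_j)\bigr)},\qquad G_s(V)=\sum_j\E\,\psi_j^2 .
\]
The softness vanishes when $Q_j\in\{0,1/2,1\}$, that is, when the extrinsic information looks like the output of an erasure channel.

\begin{lemma}\label{lem_soft}
For every $V$ there is $s\in[1/4,3/4]$ with $G_s(V)\le C\Delta(V)$.
\end{lemma}

\begin{IEEEproof}
By~\eqref{eq_oneH} and Lemma~\ref{lem_mgl}, the derivative of $\ent_V(A_s)$ with respect to $s$ is
\[
\sum_j\E\Bigl[\frac{f_{Q_j}(H+\theta)+f_{Q_j}(H-\theta)}2-f_{Q_j}(H)\Bigr]\ge c\,G_s(V).
\]
Its integral over $[1/4,3/4]$ is at most $\Delta(V)$, because $W\succeq A_{3/4}$ and $A_{1/4}\succeq B$.
\end{IEEEproof}

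Small softness does not by itself keep the slope of a coordinate near $0$ or $1$.
The extrinsic error could be near $0$ for half of the noise patterns and near $1/2$ for the rest.
The next lemma limits the number of coordinates for which this happens.
It is modeled on Talagrand's isoperimetric inequality~\cite{Talagrand}, and we use the semigroup method, as in~\cite{IVV}.
The observation that makes it apply here is that influence is symmetric: if $\omega_k$ moves $Q_j$, then $\omega_j$ moves $Q_k$ by a comparable amount, and so $k$ is soft.

\begin{lemma}\label{lem_iso}
Let $b_j=b_j(V,A_s)$.
For every $J\subseteq[N]$,
\[
\sum_{j\in J}b_j(1-b_j)\le C\sqrt{|J|}\,\bigl(G_s(V)+1\bigr).
\]
\end{lemma}

\begin{IEEEproof}
Let $\chi$ be the function that equals $0$ on $[0,1/4]$, equals $1$ on $[1/2,1]$, and is linear in between.
Put $\chi_j=\chi(\rho(Q_j))$.
Each $\omega_k$ takes six values, each with probability at least $c$, and $1/K\le r_k\le K$ for a constant $K$.
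We write $\E_k$, $\Var_k$ and $\osc_k$ for the mean, the variance, and the maximum minus the minimum over $\omega_k$, with the other coordinates fixed.

\emph{Step 1: Influence implies softness.}
We claim that for $j\ne k$,
\begin{equation}\label{eq_local}
\osc_k\chi_j\le C\,\E_j\E_k[\psi_j\psi_k].
\end{equation}
Fix the noise outside $\{j,k\}$.
Up to a positive factor,
\[
\mathcal Z_V=z_{00}+z_{10}r_j+z_{01}r_k+z_{11}r_jr_k,
\]
where the coefficients are nonnegative and sum to $1$.
By~\eqref{eq_Q}, $Q_j=(z_{10}+z_{11}r_k)/D(r_k)$, where
$D(r)=z_{00}+z_{10}+(z_{01}+z_{11})r$ lies in $[1/K,K]$.
The values of $Q_j$ at $r_k=r$ and $r_k=r'$ differ by
\[
\frac{(r-r')(z_{00}z_{11}-z_{10}z_{01})}{D(r)D(r')}.
\]
The determinant is unchanged when $j$ and $k$ are interchanged.
Hence
\begin{equation}\label{eq_symmetric}
\osc_kQ_j\le C\osc_jQ_k .
\end{equation}
The formula for $Q_j$ also shows that changing $\omega_k$ multiplies each of $Q_j$ and $1-Q_j$ by at most $K^4$.
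The same holds for $Q_k$ when $\omega_j$ is changed.

Let $q$ be the value of $Q_k$ farthest from $1/2$.
Then $\osc_jQ_k\le|1-2q|$, and by the preceding remark also $\osc_jQ_k\le K^4\min\{q,1-q\}$.
At this value $\psi_k=2|1-2q|\sqrt{q(1-q)}$, which is at least a constant times the smaller of the two bounds.
Thus $\osc_jQ_k\le C\max_{\omega_j}\psi_k$.
Since $\chi\circ\rho$ is Lipschitz, \eqref{eq_symmetric} yields
\[
\osc_k\chi_j\le C\max_{\omega_j}\psi_k .
\]
Now suppose that $\osc_k\chi_j>0$.
Then one value of $\omega_k$ gives $\rho(Q_j)>1/4$, and one gives $4Q_j(1-Q_j)=1-\rho(Q_j)>1/2$.
By the bound on ratios, the former has $1-\rho(Q_j)\ge K^{-8}/2$.
So $\max_{\omega_k}\psi_j\ge c$.
Finally, $\psi_j$ does not depend on $\omega_j$ and $\psi_k$ does not depend on $\omega_k$.
Therefore $\E_j\E_k[\psi_j\psi_k]\ge c\max_{\omega_k}\psi_j\cdot\max_{\omega_j}\psi_k$, and~\eqref{eq_local} follows.

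\emph{Step 2: The variance of $\chi_j$.}
Let $\|\psi\|=(\sum_k\psi_k^2)^{1/2}$.
We claim that
\begin{equation}\label{eq_talagrand}
\Var\chi_j\le C\,\E\bigl[\psi_j\|\psi\|\bigr].
\end{equation}
For $0\le t<1$, let $T_t=\prod_k\bigl(t\,\mathrm{Id}+(1-t)\E_k\bigr)$, and let $T_t^{(k)}$ be the same product without factor $k$.
Put $v_{k,t}=(\Var_kT_t^{(k)}\chi_j)^{1/2}$.
This function depends on neither $\omega_j$ nor $\omega_k$, and it vanishes for $k=j$.

Fix $\omega$, and obtain $\omega'$ by resampling each coordinate independently with probability $1-t$.
The conditional mean of $\chi_j(\omega')$ given $\omega'_k$ is $T_t^{(k)}\chi_j(\omega_{\sim k},\omega'_k)$.
The law of $\omega_k'$ is at least $1-t$ times the law of the noise, so this conditional mean has variance at least $(1-t)v_{k,t}^2$.
The $\omega'_k$ are independent, so by Bessel's inequality these variances sum to at most $\Var\chi_j(\omega')\le1$.
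Thus, for every $\omega$,
\begin{equation}\label{eq_bessel}
\sum_kv_{k,t}^2\le(1-t)^{-1}.
\end{equation}
We now have
\begin{align*}
\Var\chi_j&\ann{a}{=}\int_0^1\sum_k\E\bigl[\chi_j\cdot(\mathrm{Id}-\E_k)T_t^{(k)}\chi_j\bigr]\,dt\\
&\ann{b}{\le}\int_0^1\sum_{k\ne j}\E\bigl[\osc_k\chi_j\cdot v_{k,t}\bigr]\,dt\\
&\ann{c}{\le}C\int_0^1\E\Bigl[\psi_j\sum_k\psi_kv_{k,t}\Bigr]\,dt\\
&\ann{d}{\le}C\,\E\bigl[\psi_j\|\psi\|\bigr]\int_0^1\frac{dt}{\sqrt{1-t}},
\end{align*}
where:
\begin{itemize}
\item (a) integrates the derivative of $\E[\chi_jT_t\chi_j]$;
\item (b) is the Cauchy--Schwarz inequality for the covariance in $\omega_k$;
\item (c) is by~\eqref{eq_local}, since $v_{k,t}$ depends on neither $\omega_j$ nor $\omega_k$;
\item (d) is by the Cauchy--Schwarz inequality and~\eqref{eq_bessel}.
\end{itemize}
This proves~\eqref{eq_talagrand}.

\emph{Step 3: Summation.}
By~\eqref{eq_betaA}, $|\beta_{A_s}(Q_j)-\chi_j|\le C\psi_j$.
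Also $\chi_j(1-\chi_j)\le C\psi_j$.
Since $\E\chi_j\cdot(1-\E\chi_j)=\Var\chi_j+\E[\chi_j(1-\chi_j)]$, we obtain
\[
b_j(1-b_j)\le\Var\chi_j+C\,\E\psi_j\le C\,\E\bigl[\psi_j(\|\psi\|+1)\bigr].
\]
Sum over $J$, and use $\sum_{j\in J}\psi_j\le\sqrt{|J|}\,\|\psi\|$ and $\E\|\psi\|^2=G_s(V)$.
\end{IEEEproof}

\subsection{An Inverse Theorem for Mrs.\ Gerber's Lemma}
Lemma~\ref{lem_iso} concerns $A_s$, whereas openness is defined on $W$.
To pass between the two, we use the principle behind Glaeser's inequality~\cite{Glaeser}: where a smooth nonnegative function is small, so is its gradient.

\begin{theorem}\label{thm_inverse}
Let $V$ be any subspace, and suppose that $S\subseteq[N]$ contains $k$ coordinates that are open for $V$.
Then
\[
\sqrt k\le C\bigl(\Delta(V_S)+\kappa_V(S)+1\bigr).
\]
In particular, $V$ has at most $C(\Delta(V)+1)^2$ open coordinates.
\end{theorem}

\begin{IEEEproof}
We may assume $k\ge1$.
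Let $J$ be the set of these $k$ coordinates.
Apply Lemma~\ref{lem_soft} to $V_S$ to choose $s$, and put $b_j=b_j(V,W)$ and $b_j'=b_j(V_S,A_s)$.
For $\mathbf t$ supported on $J$ with entries in $[-t_0,t_0]$, define
\[
\Phi(\mathbf t)=\ent_V(W^{\mathbf t})-\ent_{V_S}(A_s^{\mathbf t})-\ent_{V_{S^c}}(W).
\]
The space $V$ contains $V_S\oplus V_{S^c}$ with codimension $\kappa_V(S)$.
So, for any choice of channels on the coordinates,
\[
0\le\ent_V-\ent_{V_S}-\ent_{V_{S^c}}\le\kappa_V(S).
\]
Together with Lemma~\ref{lem_order} and $A_s\succeq B$, this gives
\[
\Phi(\mathbf t)\ge0,\qquad\Phi(\mathbf 0)\le\kappa_V(S)+\Delta(V_S).
\]
Let $0<u\le t_0$, and take $t_j=\pm u/\sqrt k$ for $j\in J$, with sign opposite to that of $b_j-b_j'$.
By Lemma~\ref{lem_taylor},
\[
0\le\Phi(\mathbf 0)-\frac u{\sqrt k}\sum_{j\in J}|b_j-b_j'|+Cu^2\sqrt k .
\]
For an open coordinate, \eqref{eq_betaW} gives $ca\le b_j\le1-a$.
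Hence
\begin{align*}
ck&\le\sum_{j\in J}b_j(1-b_j)\le\sum_{j\in J}b_j'(1-b_j')+\sum_{j\in J}|b_j-b_j'|\\
&\le C\sqrt k\,(\Delta(V_S)+1)+\frac{\sqrt k}u\,\Phi(\mathbf 0)+Cuk,
\end{align*}
where we used Lemma~\ref{lem_iso} for $V_S$.
Choose $u$ to be a constant so small that the last term is at most half of the left-hand side, and divide by $\sqrt k$.
The final claim is the case $S=[N]$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop_upper}]
Let $C_1\ge1$ be the constant of Theorem~\ref{thm_inverse}, and let $k=\lceil(5C_1w)^2\rceil$.
Take a tree that witnesses the width of $V$.
Initially all leaves are unclaimed.
While there are at least $k$ unclaimed open leaves, choose a lowest node that has at least $k$ of them below it.
Let $K_i$ be the set of leaves below the $i$th chosen node, and claim the set $S_i$ of its unclaimed leaves.
Suppose that this stops after $m$ steps.
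The tree is binary, so each $S_i$ has between $k$ and $2k$ open coordinates.
There are thus at most $(2m+1)k$ open coordinates in all.

Say that $v\in V$ \emph{splits} at $S$ if its restriction to $S$, padded with zeros, is in $V$.
These vectors form a subspace of codimension $\kappa_V(S)$.
The set $S_i$ is $K_i$ with the maximal earlier sets $K_{i'}\subset K_i$ removed.
These sets are disjoint, so a vector that splits at them and at $K_i$ also splits at $S_i$.
Each $K_{i'}$ is removed in this way at most once.
Therefore
\[
\sum_i\kappa_V(S_i)\le2mw .
\]
For the same reason, a vector that splits at all the $K_i$ lies in $V'=V_{S_0}\oplus\cdots\oplus V_{S_m}$, where $S_0$ is the set of leaves never claimed.
So $V'$ has codimension at most $mw$ in $V$.
It follows that $\ent_V(W)\ge\ent_{V'}(W)$ and $\ent_V(B)\le\ent_{V'}(B)+mw$.
Mismatch is nonnegative, and it is additive over disjoint sets of coordinates.
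By Theorem~\ref{thm_inverse},
\begin{align*}
\Delta(V)&\ge\sum_{i=1}^m\Delta(V_{S_i})-mw\\
&\ge\sum_{i=1}^m\bigl(5w-1-\kappa_V(S_i)\bigr)-mw\ \ge\ mw .
\end{align*}
The number of open coordinates is at most $(2\Delta(V)/w+1)k$, as required.
\end{IEEEproof}

\section{A Small Gap Requires Many Open Coordinates}\label{sec_dispersion}
This section makes no assumption on width or on universality.

\begin{proposition}\label{prop_lower}
There exist $a\in(0,1/2)$ and $c_0\in(0,1)$, depending only on $W$ and $\delta$, such that the following holds.
Let $N^{-1/2}\le\eps\le c_0$ and $R\ge1-H-\eps$.
Suppose that a successive decoder with list size $L\le2^{c_0/\eps}$ succeeds on $W$ with probability at least $\delta$.
Then some member of its schedule has at least $c_0/\eps^2$ open coordinates.
\end{proposition}

\subsection{Fluctuations of the Information Density}
We use the Efron--Stein inequality: a function $F$ of independent variables satisfies $\Var F\le\sum_j\E\Var_jF$.
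Let $g_j$ be the first term on the right-hand side of~\eqref{eq_onei}.
Then $0\le g_j\le\lambda_j-\log(1-Q_j)$.
By~\eqref{eq_tail}, the fourth moments of $\lambda_j$ and $g_j$ are bounded by an absolute constant.
In particular, for every BMS channel and every $V$,
\begin{equation}\label{eq_var}
\Var\imath_V\le CN,
\end{equation}
where $C$ is an absolute constant.

\begin{lemma}\label{lem_smallball}
There exist $a\in(0,1/2)$, $x>0$ and $M_0$, depending only on $W$ and $\delta$, with the following property.
Suppose that $M\ge M_0$ coordinates are fresh for $V$ and finished for $V'$.
Then, on $W$, the variable $\imath_{V'}-\imath_V$ falls in any given interval of length $x\sqrt M$ with probability at most $\delta/4$.
\end{lemma}

\begin{IEEEproof}
Let $J$ be the set of these coordinates, and write
\[
\imath_{V'}-\imath_V=\sum_{j\in J}\lambda_j+F .
\]
Use primes for quantities that refer to $V'$.
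For $j\in J$, \eqref{eq_onei} shows that $F$ equals $(g_j'-\lambda_j)-(g_j-1)$ plus a function of $\omega_{\sim j}$.

Let $a\to0$.
Since $\E\rho(Q_j)\le a$, we have $Q_j\to1/2$ in probability.
Since $\E\rho(Q_j')\ge1-a$, and $1-Q_j'$ obeys~\eqref{eq_tail}, we have $Q_j'\to0$ in probability.
As $\pi_j$ obeys~\eqref{eq_tail} too, $g_j-1$ and $g_j'-\lambda_j$ tend to $0$ in probability.
All these limits are uniform in $V$, $V'$ and $j$.
By the bound on fourth moments, $\E\Var_jF\le e(a)$ for a function $e(a)\to0$.
The Efron--Stein inequality, applied conditionally, gives
\[
\E\bigl(F-\E[F|\omega_{J^c}]\bigr)^2\le e(a)M .
\]
By Chebyshev's inequality, $F$ is within $x\sqrt M$ of $\E[F|\omega_{J^c}]$, except with probability $e(a)/x^2$.
In that case, the event in the lemma places $\sum_{j\in J}\lambda_j$ in an interval of length $3x\sqrt M$ determined by $\omega_{J^c}$.
The summands are i.i.d.\ and independent of $\omega_{J^c}$, and their variance is at least $\Var h(P)>0$.
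By the Berry--Esseen theorem, the probability in question is at most
\[
e(a)/x^2+C\bigl(x+M^{-1/2}\bigr),
\]
where $C$ does not depend on $a$.
Choose $x$ and $M_0$ to make the second term at most $\delta/8$, and then choose $a$ to do the same for the first.
\end{IEEEproof}

\subsection{Counting Parity Checks}
Let $\suc$ be the event that the decoder succeeds, and let $d_i=\dim(\dual\cap V_i)$.
For $i\le i'$, define the \emph{slack}
\[
\Gamma_{i,i'}=d_{i'}-d_i+\log L-(\imath_{V_{i'}}-\imath_{V_i}).
\]

\begin{lemma}\label{lem_slack}
For $y\ge0$, we have $\Prb(\suc,\ \Gamma_{i,i'}<-y)\le2^{-y}$.
Consequently, $\E[\mathbf 1_{\suc}\max\{-\Gamma_{i,i'},0\}]\le2$.
\end{lemma}

\begin{IEEEproof}
Condition on $Y$, on $V_iX$ and on the private randomness.
Then $(\dual\cap V_{i'})X$ has at most $2^{d_{i'}-d_i}$ possible values.
So, on $\suc$, the value $V_{i'}X$ belongs to a fixed set of size at most $L2^{d_{i'}-d_i}$.
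The inequality $\Gamma_{i,i'}<-y$ says that this value has conditional probability less than $2^{-y}/(L2^{d_{i'}-d_i})$.
Summing over the set proves the first claim, and integrating over $y$ proves the second.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop_lower}]
Take $a$, $x$ and $M_0$ from Lemma~\ref{lem_smallball}, and let $y=\log(4/\delta)$.
Increase $M_0$ so that $x\sqrt{M_0}\ge2y+8/\delta$.
Let $M=\lceil c_1/\eps^2\rceil$, where $c_1\le1/8$ is a small constant chosen below.
Given $c_1$, take $c_0\le c_1$ so small that
\[
M_0\le M\le2c_1/\eps^2\le N/4,\qquad\log L\le\delta x\sqrt M/16 .
\]
Assume to the contrary that every $V_i$ has at most $M$ open coordinates.

We first divide the schedule into batches.
By~\eqref{eq_tail}, $\imath_{V_{i+1}}-\imath_{V_i}$ lies in $[0,3]$ with probability at least $3/4$.
By Lemma~\ref{lem_smallball}, fewer than $M_0$ coordinates can pass from fresh to finished in one step.
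Hence each step finishes at most $2M$ new coordinates.
Let $i_0=0$, and let $i_{m+1}$ be the first index at which at least $2M$ more coordinates are finished than at $i_m$.
Let $i_T$ be the last index so defined, and put $i_{T+1}=N$.
Each of the first $T$ batches finishes at most $4M$ coordinates, and fewer than $2M$ remain after them.
Therefore
\[
T\ge\frac{N-2M}{4M}\ge\frac N{8M}.
\]

Write $\Gamma_m=\Gamma_{i_m,i_{m+1}}$.
For $m<T$, at least $M$ coordinates are fresh at $i_m$ and finished at $i_{m+1}$.
By Lemma~\ref{lem_smallball}, $\Gamma_m\in[-y,x\sqrt M-y]$ with probability at most $\delta/4$.
By Lemma~\ref{lem_slack}, $\Prb(\suc,\ \Gamma_m<-y)\le\delta/4$.
So $\Prb(\suc,\ \Gamma_m>x\sqrt M-y)\ge\delta/2$, and
\[
\E[\mathbf 1_{\suc}\Gamma_m]\ge\frac\delta2\bigl(x\sqrt M-y\bigr)-2\ge\frac{\delta x\sqrt M}4 .
\]
For the last batch, $\E[\mathbf 1_{\suc}\Gamma_T]\ge-2$.

On the other hand, the slacks telescope:
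\[
\sum_{m=0}^T\Gamma_m=\dim\dual+(T+1)\log L-\sum_{j=1}^N\lambda_j .
\]
We have $\dim\dual\le N(H+\eps)$ and $\E|NH-\sum_j\lambda_j|\le C\sqrt N\le C\eps N$.
Also, $(T+1)\log L\le T\delta x\sqrt M/8$.
Multiplying by $\mathbf 1_{\suc}$ and taking expectations, we obtain
\[
\frac N{8M}\cdot\frac{\delta x\sqrt M}8\le C\eps N .
\]
That is, $M\ge c/\eps^2$, where $c$ does not depend on $c_1$.
This is a contradiction if $c_1$ is small enough.
\end{IEEEproof}

\section{Universal Codes Are Long}\label{sec_proof}
It remains to show that a universal code has small mismatch throughout its schedule.

\begin{lemma}\label{lem_universal}
Suppose that conditions 1) and 2) of Theorem~\ref{thm_main} hold with $c\le1$.
Then $\Delta(V_i)\le C\eps'N$ for every $i$.
\end{lemma}

\begin{IEEEproof}
Let $y=\log(2/\delta)$.
By Lemma~\ref{lem_slack} for $\Gamma_{0,i}$, we have $\imath_{V_i}\le d_i+\log L+y$ with probability at least $\delta/2$ on $W$.
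Here $\log L\le1/\eps\le\sqrt N$.
By~\eqref{eq_var} and Chebyshev's inequality,
\begin{equation}\label{eq_HW}
\ent_{V_i}(W)\le d_i+C\sqrt N .
\end{equation}

Let $B'$ be the BSC in condition 2), and let $H'$ be its entropy.
If $H'>H$, then $B'$ is degraded with respect to $B$, and condition 2) holds for $B$ as well.
So we may assume that $H'\le H$.
Given $Y$ and $\dual X$, the ML decoder makes a single guess.
As in Lemma~\ref{lem_slack}, the probability that this guess is correct while $\imath_{\F^N}-\imath_{\dual}>y$ is at most $2^{-y}$.
Using~\eqref{eq_var} again,
\begin{equation}\label{eq_HB}
\ent_{\dual}(B')\ge NH'-C\sqrt N\ge\dim\dual-\eps'N-C\sqrt N .
\end{equation}
Therefore
\begin{align*}
\ent_{V_i}(B)&\ann{a}{\ge}\ent_{V_i}(B')\ge\ent_{\dual\cap V_i}(B')\\
&\ann{b}{\ge}\ent_{\dual}(B')-(\dim\dual-d_i)\\
&\ann{c}{\ge}d_i-\eps'N-C\sqrt N,
\end{align*}
where (a) is by~\eqref{eq_oneH}, since $f_q$ is nondecreasing; (b) holds because each further check adds at most one bit of entropy; and (c) is by~\eqref{eq_HB}.
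Subtract this from~\eqref{eq_HW}, and use $\sqrt N\le\eps'N$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm_main}]
Take $a$ and $c_0$ from Proposition~\ref{prop_lower}, and let the constant $c$ of the theorem be at most $c_0^3$.
If $\eps>c_0$, then~\eqref{eq_main} is trivial.
If $w>\eps'N$, then $Nw\eps^2\eps'>(N\eps\eps')^2\ge1$, and~\eqref{eq_main} holds again.

In the remaining case, Proposition~\ref{prop_lower} provides a space $V_i$ with at least $c_0/\eps^2$ open coordinates.
By Proposition~\ref{prop_upper} and Lemma~\ref{lem_universal},
\[
\frac{c_0}{\eps^2}\le Cw\bigl(\Delta(V_i)+w\bigr)\le Cw\,\eps'N .
\]
This is~\eqref{eq_main}, for $c$ small enough.
\end{IEEEproof}

\begin{remark}
The proof also says what a universal polar code must look like.
For bounded width and $\eps'=\eps$, Proposition~\ref{prop_upper} and Lemma~\ref{lem_universal} show that only a fraction $O(\eps)$ of the coordinates is open at any time.
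The decoder must therefore sweep through the codeword as a narrow front, with finished coordinates behind it and fresh ones ahead.
The shifts in~\cite{HU,SW,ST} are one way to create such a front.
\end{remark}

\section{The Converse Is Tight}\label{sec_tight}
We now prove Theorem~\ref{thm_tight}.
In this section $H=1-I$, and implied constants may depend on $W$, $W'$, $\tau$ and $\alpha$.
The construction has three layers.
An inner transform uses the available width to settle most indices for both channels at once.
The remaining indices are polarized separately for each channel.
The two resulting codes are then chained in opposite directions, an idea of Hassani and Urbanke~\cite{HU}.

The inner layer is given by the next lemma, which is proved in Appendix~\ref{ap_inner}.
A quantity is \emph{negligible} if it decays faster than every power of $n$.

\begin{lemma}\label{lem_inner}
Let $n$ be large and $b=\lceil\sqrt n\log n\rceil$.
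There is a transform of length $n$ and width $O(b)$, with outputs $F_1,\ldots,F_n$, and there are indices $k_0=\lfloor nH\rfloor-4b$ and $k_1\in[k_0,k_0+8b]$, such that on both $W$ and $W'$:
\begin{enumerate}
\item $H(F_1,\ldots,F_{k_0}|Y)\ge k_0-\nu$;
\item $X$ can be recovered from $Y$ and $F_1,\ldots,F_{k_1}$ with error probability at most $\nu$.
\end{enumerate}
Here $\nu$ is negligible.
\end{lemma}

For the middle layer we use the main theorem of Guruswami, Riazanov and Ye~\cite[Theorem~1.1]{GRY}.
For every $\gamma\in(0,1/2)$ there are $\ell$ and $\gamma'>0$ such that, for every large power $m$ of $\ell$, every BMS channel with a finite output alphabet has a polar code of length $m$ with the following properties.
It is built from $\ell\times\ell$ kernels, its gap to capacity is at most $m^{-1/2+\gamma}$, and its SC error probability is at most $\exp(-m^{\gamma'})$.
The estimates in~\cite{GRY} are uniform in the channel; we need this only when $\tau>0$.

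\begin{IEEEproof}[Proof of Theorem~\ref{thm_tight}]
If $\tau>0$, apply Lemma~\ref{lem_inner} with $n=\lceil\eps^{-2\tau}/\log^2(1/\eps)\rceil$.
If $\tau=0$, use the identity transform, with $n=b=k_1=1$ and $k_0=\nu=0$.
In both cases $b=O(\eps^{-\tau})$ and $b/n=\eps^{\tau+o(1)}$.

\emph{Part I: Construction.}
A \emph{segment} consists of $m$ inner blocks.
On $W$, the symbol $F_k$ with observation $(Y,F_1,\ldots,F_{k-1})$ is equivalent to a BMS channel $W_k$.
By Lemma~\ref{lem_inner}, the entropies of $W_k$ for $k>k_0$ sum to at most $nH-k_0+\nu$.
For each $k_0<k\le k_1$, apply the polar transform of~\cite{GRY} for $W_k$ to the $m$ copies of $F_k$.
For all other $k$, use identity kernels.
List the outputs in order of increasing $k$.

The frozen symbols of these polar codes are linear functions of the segment.
They form a matrix $\mathsf A$ with at most
\[
d=\bigl\lceil m(nH-k_0+\nu)+8b\,m^{1/2+\gamma}\bigr\rceil=O(bm)
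\]
rows.
Define $\mathsf A'$ in the same way from $W'$, and pad both matrices with zero rows to exactly $d$ rows.

A codeword consists of $T$ segments $x_1,\ldots,x_T$, so $N=Tmn$.
Its parity checks are the symbols $F_1,\ldots,F_{k_0}$ of all inner blocks, together with
\begin{equation}\label{eq_chain}
\mathsf Ax_t+\mathsf A'x_{t-1},\qquad1\le t\le T+1,
\end{equation}
where $x_0=x_{T+1}=0$.

\emph{Part II: Decoding.}
On $W$, decode the segments in the order $x_1,\ldots,x_T$.
Once $x_{t-1}$ is known, \eqref{eq_chain} supplies the frozen values $\mathsf Ax_t$.
On $W'$, use the transforms for $W'$ and the opposite order.
Each decoder is an SC decoder for a transform obtained from the inner transforms by repeated $\ell$-combination.
By Lemma~\ref{lem_width}, its width is $O(\eps^{-\tau})$.
By the union bound over the polar codes and the inner symbols beyond $k_1$, its error probability is at most
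\begin{equation}\label{eq_error}
8bT\exp(-m^{\gamma'})+N\nu .
\end{equation}

\emph{Part III: Rate and length.}
There are at most $Tmk_0+(T+1)d$ checks.
Hence
\[
I-R\le\frac\nu n+O\Bigl(\frac bn\Bigr)\Bigl(m^{-1/2+\gamma}+\frac1T\Bigr).
\]
Let $T=\lceil K'b/(n\eps)\rceil=\eps^{-(1-\tau)+o(1)}$ for a large constant $K'$.
Let $m$ be the least power of $\ell$ with $m^{1/2-\gamma}\ge T$.
Then $I-R\le\eps$, and
\[
\frac{\log N}{\log(1/\eps)}\longrightarrow2\tau+(1-\tau)\Bigl(1+\frac2{1-2\gamma}\Bigr)
\]
as $\eps\to0$.
For small $\gamma$, the limit is less than $3-\tau+\alpha$.
Finally, \eqref{eq_error} decays faster than every power of $\eps$.
\end{IEEEproof}

\emph{Discussion:}
Theorem~\ref{thm_main} is a lower bound for a class of decoders, and not for all efficient algorithms.
The schedule must be fixed before the channel output is seen, and its width must be controlled.
Belief propagation on graphs with cycles is outside this class.
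So are decoders that solve dense linear systems, such as the Reed--Solomon stage of the first scheme in~\cite{HU}.
Whether some polynomial-time decoder can beat exponent $3$ on the BSC and the Gaussian channel simultaneously remains open.

The converse passes from a pair of channels to every family that contains the pair, at the same gaps.
Theorem~\ref{thm_tight} is stated for pairs only, which suffices to show that the hypotheses of Theorem~\ref{thm_main} imply no larger exponent.

\appendices
\section{Auxiliary Proof for Section~\ref{sec_mismatch}}\label{ap_mgl}
\begin{IEEEproof}[Proof of Lemma~\ref{lem_mgl}]
We have $1-h(p)=g((1-2p)^2)$, where
\[
g(z)=\sum_{n\ge1}\frac{z^n}{2n(2n-1)\ln2}.
\]
Write $u=1-g(z)$ with $z\in(0,1)$.
Since $1-2(p*q)=(1-2p)(1-2q)$, we have $f_q(u)=1-g(\rho z)$.
Let $\eta(z)=zg''(z)/g'(z)$.
Differentiating,
\[
f_q'(u)=\rho\,\frac{g'(\rho z)}{g'(z)},\qquad
f_q''(u)=f_q'(u)\,\frac{\eta(z)-\eta(\rho z)}{z\,g'(z)} .
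\]
The function $g'$ is positive and increasing on $[0,1)$.
So $\rho\varphi\le f_q'\le\rho$, with $\varphi(u)=g'(0)/g'(z)$.

The power series $g'$ has positive coefficients.
For $z>0$, its terms, once normalized, form a distribution on the exponents.
This distribution has mean $\eta(z)$ and variance $z\eta'(z)$.
Hence $\eta'(z)>0$, and also $\eta'(0)=g''(0)/g'(0)>0$.
This proves convexity.

Now restrict $u$ to a compact subinterval, so that $z\in[z_1,z_2]\subset(0,1)$.
Then $\eta(z)-\eta(\rho z)\ge z(1-\rho)\min_{[0,z_2]}\eta'$, which gives the bound on $f_q''$.
Moreover, $f_q'$ equals $1$ at $\rho=1$ and is Lipschitz in $\rho$, uniformly in $z\le z_2$.
This gives the remaining bound.
\end{IEEEproof}

\section{Auxiliary Proof for Section~\ref{sec_tight}}\label{ap_inner}
\begin{IEEEproof}[Proof of Lemma~\ref{lem_inner}]
For $1\le k\le k_0$, let
\[
I_k=\{j:\ k\le jH\le k+4b\}\subseteq[n].
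\]
Let $\mathsf M$ be a random matrix with $k_0$ independent rows, where row $k$ is uniform over the vectors supported on $I_k$.
An interval $K$ that contains at least one window $I_k$ contains at most $|K|H-4b+2\le|K|H-2b$ of them.

Fix one of the two channels.
Call the noise \emph{typical} if $|\sum_{j\in K}\lambda_j-|K|H|\le b$ for every interval $K\subseteq[n]$.
The $\lambda_j$ are bounded, so by Hoeffding's inequality the noise is typical except with negligible probability.

Fix a typical noise $(P,Z)$, and let $Z'$ be an independent copy of $Z$ given $P$.
Let $\imath$ be the information density of the row space of $\mathsf M$, so that $2^{-\imath}=\Prb_{Z'}(\mathsf MZ'=\mathsf MZ)$.
Let $u$ be the number of windows on which $Z'$ agrees with $Z$.
Averaging over $\mathsf M$ gives $\E_{\mathsf M}2^{-\imath}=2^{-k_0}\E_{Z'}2^u$.
The union of these $u$ windows consists of some number $l\ge0$ of maximal intervals $K_1,\ldots,K_l$, and $u\le\sum_i(|K_i|H-2b)$.
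There are at most $n^{2l}$ choices of intervals.
For each choice, $Z'$ agrees with $Z$ on all of them with probability at most $\prod_i2^{-|K_i|H+b}$.
Hence
\begin{equation}\label{eq_collision}
\E_{\mathsf M}2^{-\imath}\le2^{-k_0}\sum_{l\ge0}\bigl(n^22^{-b}\bigr)^l .
\end{equation}
The sum exceeds $1$ by a negligible amount.
By Jensen's inequality, and since $\imath\ge0$ for atypical noise, the nonnegative quantity $k_0-H(\mathsf MX|Y)$ has negligible mean over $\mathsf M$.

By~\eqref{eq_collision} and Markov's inequality, except with negligible probability the noise is typical and $\imath\ge k_0-b$.
In this case, the posterior probability of $X$ given $(Y,\mathsf MX)$ is
\[
2^{\imath-\sum_j\lambda_j}\ge2^{k_0-nH-2b}\ge2^{-7b}.
\]
At most $2^{7b}$ words have a posterior this large.
Append $8b$ rows that are uniform on $\F^n$.
They distinguish $X$ from all the other such words, except with probability $2^{-b}$.

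The two entropy deficits and the two error probabilities, one of each per channel, have a sum with negligible mean.
Fix a choice of rows for which this sum is negligible.
The first $k_0$ rows are then linearly independent, because their entropy exceeds $k_0-1$.
Discard each appended row that depends on earlier rows, let $k_1$ be the number of rows left, and complete them to a basis with unit vectors.

For the width, use the tree whose internal nodes correspond to the initial intervals $[j]$.
The value $\kappa_{V_i}([j])$ is at most the number of rows with support on both sides of the cut, which is at most $(4b+1)+8b$.
At a leaf, $\kappa_{V_i}\le1$.
\end{IEEEproof}

\end{document}
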